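\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}{Hypothesis}[section]

\begin{document}

\title{Nonreversible homoclinic snaking:\\ classification in any dimension and a proof of its occurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study homoclinic orbits near heteroclinic cycles between a hyperbolic equilibrium and a hyperbolic periodic orbit (EtoP cycles) in two-parameter families on $\R^n$. A winding number attached to a closed curve of such cycles decides whether the homoclinic orbits lie on snakes or on isolas, and a degree version of this criterion needs no transversality. We then prove that nonreversible snaking occurs. It is created by breaking a rotational symmetry near a Hopf point. We verify this, without computer assistance, in the Krauskopf--Oldeman model in which the phenomenon was discovered, for all sufficiently small values of the symmetry-breaking term. Snakes also accumulate on Hopf--Hopf points of heteroclinic type in Baire generic smooth families.
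\end{abstract}

\section{Introduction}
\label{sec:intro}

Heteroclinic cycles between an equilibrium $E$ and a periodic orbit $P$, or {\sl EtoP cycles}, generate homoclinic orbits to $E$ that turn many times around $P$. When such an orbit is continued, one often finds a single curve along which the number of turns grows without bound while the parameters oscillate. This is {\sl homoclinic snaking}. It is best known from localized patterns in reversible systems \cite{WC,BKLSW}.

Snaking without reversibility was found numerically by Krauskopf and Oldeman \cite{KO} in a model of a saddle-node Hopf bifurcation with global reinjection, which is motivated by laser dynamics. With $z\in\C$ and $\varphi\in\R/2\pi\Z$ the model reads
\begin{equation}\label{eq:model}
\begin{aligned}
 \dot z&=(\Lambda_1+i\omega+\sin\varphi-|z|^2)z+\eps(\Lambda_2+2\cos\varphi)^2,\\
 \dot\varphi&=\Lambda_2+2\cos\varphi-|z|^2 .
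\end{aligned}
\end{equation}
The computations use $\omega=1$ and $\eps=0.01(1+i\pi)$. Krauskopf and Rie\ss\ \cite{KrR} showed numerically that the homoclinic curve in the $(\Lambda_1,\Lambda_2)$-plane accumulates on a segment of EtoP cycles that is cut out by two curves of tangencies. Similar behavior has been seen in a nine-dimensional model of calcium waves \cite{CKKOS,CKKOR}.

Knobloch and Rie\ss\ \cite{KnR} extended Lin's method to periodic orbits and explained the pieces of the snake near individual cycles. They posed a complete description of snaking as an open problem, noting that the geometric explanation in \cite{CKKOR} is confined to $\R^3$. They also asked about $N$-homoclinic orbits and shift dynamics. Knobloch, Rie\ss\ and Vielitz \cite{KRV} then proved a snaking theorem in $\R^3$. It assumes, among other things, that the robust connections form a graph over the phase on $P$, and for \eqref{eq:model} this assumption was checked numerically. Rademacher \cite{Rad05,Rad10} reduced the problem locally in any dimension. In \cite{Rad05} he also counted homoclinic curves by a winding number, for a circle of connections existing at a single codimension-two point. For reversible systems the topological alternative between snakes and isolas is due to \cite{BKLSW,Aougab}, and its hypotheses have recently been verified in examples by computer-assisted proofs \cite{BDL}.

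Two things are thus missing in the nonreversible case. One is a global theory in higher dimensions. The other is a proof that the global hypothesis holds in any given equation. In this paper we supply both.

First we show that near a regular closed curve of EtoP cycles, the homoclinic orbits with many turns are a small perturbation of an infinite cyclic covering of that curve. If the winding number $w$ of the curve is zero, they form isolas. Otherwise they form exactly $w$ snakes. Conversely, every snake that accumulates on regular cycles arises in this way. No assumptions on Morse indices, leading eigenvalues or orientability are needed. We also give a degree that forces an unbounded branch from boundary data alone. The gluing is of the Shilnikov type used in \cite{BKLSW,KRV}, and the winding number extends those of \cite{Rad05,Aougab}.

Our main result is the existence of snakes. We identify an organizing center: a rotationally symmetric heteroclinic cycle between two equilibria, one of which is at a Hopf bifurcation. Every small perturbation that breaks the connection along the symmetry axis creates a snake. A related codimension-three cycle without symmetry, the T-point--Hopf bifurcation, is studied in \cite{FFR}. We locate the organizing center in \eqref{eq:model} and prove that the two relevant Melnikov integrals do not vanish. For $\omega=1$ and all small $\eps\ne0$ this gives the whole scenario of \cite{KrR}: a single homoclinic curve, with two folds per turn, that accumulates on a segment between two tangency curves. It also gives horseshoes, and $N$-homoclinic orbits for every $N$, along that segment. To our knowledge this is the first proof of snaking in a given nonreversible equation. The smallness threshold for $\eps$ is not explicit, so the particular value used in the computations is not certified.

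Section~\ref{sec:general} contains the theory in $\R^n$, with theorems~\ref{thm:loop} and~\ref{thm:converse} for regular cycles and theorem~\ref{thm:degree} for the degree. In section~\ref{sec:birth} we unfold the organizing center (theorem~\ref{thm:birth}). Section~\ref{sec:model} treats \eqref{eq:model}; the result is theorem~\ref{thm:model}. In section~\ref{sec:hh} we show that all winding numbers $w\ge1$ occur near a local codimension-two bifurcation in $\R^4$.

\section{Homoclinic orbits near a family of EtoP cycles}
\label{sec:general}

Consider
\begin{equation}\label{eq:system}
 \dot x=f(x,\lambda),\qquad f\in C^\infty(\R^n\times\R^2,\R^n),\quad n\ge3 .
\end{equation}

\begin{hyp}\label{hyp:main}
{\rm For $\lambda$ in a closed rectangle $\Lambda$ there are a hyperbolic equilibrium $E$ and a hyperbolic periodic orbit $P$, both of saddle type, that depend smoothly on $\lambda$.}
\end{hyp}

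We assume this throughout the section and suppress the dependence of $E$ and $P$ on $\lambda$. An orbit from $E$ to $P$ is a {\sl front}, and an orbit from $P$ to $E$ is a {\sl back}.

Multiplying $f$ by a positive function does not change the orbits, so we may assume that $\dot\theta=1$ for an angle $\theta\in\R/\Z$ near $P$. We straighten the local stable and unstable manifolds of $P$, and we use frames that are orthonormal for Lyapunov inner products. This gives coordinates $(\theta,\xi,\eta)$, smooth in $\lambda$, in which
\begin{equation}\label{eq:local}
\dot\theta=1,\quad
\dot\xi=A^s\xi+\cO\big(|\xi|(|\xi|+|\eta|)\big),\quad
\dot\eta=A^u\eta+\cO\big(|\eta|(|\xi|+|\eta|)\big).
\end{equation}
The matrices $A^{s/u}(\theta,\lambda)$ satisfy $\langle A^s\xi,\xi\rangle\le-3\alpha|\xi|^2$ and $\langle A^u\eta,\eta\rangle\ge3\alpha|\eta|^2$ for some $\alpha>0$. If the stable and unstable bundles of $P$ are orientable, we call $P$ {\sl orientable}, and the coordinates are global. Otherwise both bundles are nonorientable, and a turn around $P$ reflects one component each of $\xi$ and $\eta$. Let $\cN=\{|\xi|,|\eta|\le r_0\}$ with $r_0$ small, and denote the flow by $\Phi^t$.

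Choose small spheres $S^u\subset W^u(E)$ and $S^s\subset W^s(E)$, smoothly in $\lambda$, such that each nonconstant orbit in these manifolds meets the respective sphere once and transversally. Then
\[
 \cM=\{m=(\lambda,x^-,x^+):\ \lambda\in\operatorname{int}\Lambda,\ x^-\in S^u,\ x^+\in S^s\}
\]
is an orientable manifold of dimension $n$. An EtoP cycle is a point $m$ with $x^-\in W^s(P)$ and $x^+\in W^u(P)$.

For $\tau>0$ let $\cM_\tau$ be the open set of those $m$ for which both points
\[
 \Phi^\tau(x^-)=(\theta^-,\xi^-,\eta^-),\qquad \Phi^{-\tau}(x^+)=(\theta^+,\xi^+,\eta^+)
\]
lie in the interior of $\cN$. On $\cM_\tau$ we define
\[
 F(m)=(\eta^-,\xi^+),\qquad \Theta(m)=\theta^+-\theta^-\in\R/\Z .
\]
The map $F$ has $n-1$ components; for nonorientable $P$ it is a section of a vector bundle of rank $n-1$. Its zeros are EtoP cycles, and each cycle is a zero of $F$ for all large $\tau$.

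\begin{defn}
{\rm A zero of $F$ is {\sl regular} if $DF$ is surjective there. A {\sl regular loop} is a compact connected component $\Gamma$ of $F^{-1}(0)$ that consists of regular zeros. It is a circle, and its {\sl winding number} is $w=|\deg(\Theta|_\Gamma)|$. A pair $(m,L)\in\cM_\tau\times[1,\infty)$ is a {\sl homoclinic solution} if the orbit starting at $\Phi^\tau(x^-)$ stays in $\cN$ for the time $L$ and then arrives at $\Phi^{-\tau}(x^+)$.}
\end{defn}

So a homoclinic solution is a homoclinic orbit to $E$ that makes $L$ turns around $P$. Regularity is the usual transversality condition in the extended phase space. It admits tangencies that are unfolded by the parameters. Neither regularity nor $w$ changes when $\tau$ is increased. By the implicit function theorem, regular loops and their winding numbers persist under small perturbations of $f$.

\begin{thm}\label{thm:loop}
Let $\Gamma$ be a regular loop with winding number $w$. Parametrize it by a diffeomorphism $\gamma:\R/\Z\to\Gamma$, oriented so that a lift $\tilde\Theta$ of $\Theta\circ\gamma$ satisfies $\tilde\Theta(u+1)=\tilde\Theta(u)+w$. There is a neighborhood $O$ of $\Gamma$ such that the homoclinic solutions with $m\in O$ and $L$ sufficiently large are precisely given by smooth curves
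\begin{equation}\label{eq:curves}
 m_j(u)=\gamma(u)+\cO(e^{-\alpha L}),\qquad L_j(u)=\tilde\Theta(u)+j+\cO(e^{-\alpha L}),\qquad j\in\Z .
\end{equation}
The estimates hold for all derivatives with respect to $u$. Moreover:
\begin{enumerate}
\item[(i)] If $w=0$, the solutions form disjoint closed curves ({\sl isolas}), one for each large $j$.
\item[(ii)] If $w\ge1$, they form exactly $w$ disjoint curves ({\sl snakes}). Along each of them $L\to\infty$ and $m$ accumulates on all of $\Gamma$.
\item[(iii)] If $P$ is nonorientable, then $w$ is even.
\end{enumerate}
\end{thm}

Statement (iii) accounts for the pair of snakes found in \cite{KRV} for negative Floquet multipliers. The next result shows that the description is complete.

\begin{thm}\label{thm:converse}
Let $(m(t),L(t))$, $t\ge0$, be a continuous path of homoclinic solutions with $L(t)\to\infty$ and with $m(t)$ in a compact subset of $\cM_\tau$. Then the limit set of $m(t)$ consists of EtoP cycles. If these are regular, the limit set is a regular loop with $w\ge1$, and the path eventually lies on one of its snakes.
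\end{thm}

The existence of an unbounded branch can be decided without knowing the cycles. Let $P$ be orientable, and let $O\subset\cM_\tau$ be a compact $n$-dimensional submanifold with boundary (and possibly corners) such that $F\neq0$ on $\partial O$. Define $\ind(O)$ as the degree of
\[
 (F/|F|,\Theta):\partial O\to S^{n-2}\times\R/\Z .
\]

\begin{thm}\label{thm:degree}
If $\ind(O)\ne0$, then there is a connected set of homoclinic solutions with $m\in O$ on which $L$ takes all sufficiently large values.
\end{thm}

\begin{cor}\label{cor:sweep}
Let $P$ be orientable and $\dim W^u(E)=\dim W^u(P)=2$. Let $O=[-1,1]^2\times S^u\times D\subset\cM_\tau$, where $D\subset S^s$ is a closed disc (a point if $n=3$). Assume that
\begin{enumerate}
\item[(a)] $\pm\eta^->0$ for $\lambda_2=\pm1$;
\item[(b)] $\theta^-:S^u\to\R/\Z$ has degree $d_1\neq0$;
\item[(c)] for each $\lambda_2$, the map $(\lambda_1,x^+)\mapsto\xi^+$ has no zero on the boundary of $[-1,1]\times D$ and has degree $d_2\ne0$.
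\end{enumerate}
Then $\ind(O)=\pm d_1d_2$, and theorem~\ref{thm:degree} applies.
\end{cor}

In other words, if $W^u(E)$ encircles $P$ and passes from one side of $W^s(P)$ to the other, then the manner in which it does so is irrelevant.

\subsection{The flow near $P$}

We use the following version of the Shilnikov problem, cf.~\cite{Deng,SSTC}.

\begin{lem}\label{lem:shil}
Let $r_0$ be small. For $\theta_0\in\R$, $|a|,|b|\le r_0$, $\lambda\in\Lambda$ and $L\ge1$ there is exactly one solution of \eqref{eq:local} on $[0,L]$ that stays in $\cN$ and satisfies $\theta(0)=\theta_0$, $\xi(0)=a$ and $\eta(L)=b$. The map
\[
 \rho(\theta_0,a,b,\lambda,L):=(\eta(0),\xi(L))
\]
is smooth. It and each of its partial derivatives is $\cO(e^{-\alpha L})$, uniformly in the other variables.
\end{lem}

\begin{proof}
Replace the nonlinear terms in \eqref{eq:local} by a given function $h(t)$. The resulting problem is solved by integrating $\xi$ forward and $\eta$ backward, and the solution is bounded by $r_0+\|h\|_\infty/\alpha$. Reinserting the nonlinear terms gives a fixed point equation for continuous functions with $|\xi|,|\eta|\le 2r_0$. For small $r_0$ it is a contraction, uniformly in all data. Every derivative of the fixed point map with respect to the unknown and to $(\theta_0,a,b,\lambda)$ is bounded independently of $L$. Hence so is every derivative of the solution with respect to $(\theta_0,a,b,\lambda)$. By \eqref{eq:local}, $|\xi|$ decreases and $|\eta|$ increases at an exponential rate of at least $2\alpha$. So the solution lies in $\cN$, and $|\rho|\le2r_0e^{-2\alpha L}$.

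Smoothness in $L$ follows by rescaling time. Prolonging a solution beyond $t=L$ shows that
\[
 \partial_L\rho=-\partial_b\rho\cdot\dot\eta(L)+(0,\dot\xi(L)).
\]
Here $\dot\xi(L)$ and $\dot\eta(L)$ are components of the vector field at $(\theta_0+L,\xi(L),b)$. By induction, all derivatives of $\rho$ are bounded. It remains to apply the interpolation inequality $\|\rho\|_{C^j}\le C\|\rho\|_{C^0}^{1/2}\|\rho\|_{C^{2j}}^{1/2}$ on sets where $\theta_0$ and $L$ range over unit intervals.
\end{proof}

By lemma~\ref{lem:shil}, $(m,L)$ is a homoclinic solution if and only if
\begin{equation}\label{eq:bif}
 F(m)=\rho(\theta^-,\xi^-,\eta^+,\lambda,L),\qquad L\equiv\Theta(m)\pmod 1 .
\end{equation}
For nonorientable $P$, the coordinates of $\Phi^{-\tau}(x^+)$ are taken here in the chart in which $\theta^+=\theta^-+L$. We abbreviate the right-hand side of the first equation by $\rho(m,L)$.

\subsection{Snakes and isolas --- the proofs of theorems~\ref{thm:loop} and~\ref{thm:converse}}

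\begin{proof}[Proof of theorem~\ref{thm:loop}]
Extend $u$ to a tubular neighborhood of $\Gamma$. Since $DF$ is surjective, $u$ and $v:=F$ are local coordinates there. Let $O=\{|v|<v_0\}$ with $v_0$ small, and extend $\tilde\Theta$ to a lift $\tilde\Theta(u,v)$ of $\Theta$. The second equation of \eqref{eq:bif} says that $L=\tilde\Theta(u,v)+j$ for some $j\in\Z$. The first equation then becomes
\[
 v=\rho\big(m(u,v),\tilde\Theta(u,v)+j\big).
\]
Its right-hand side is $\cO(e^{-\alpha(\tilde\Theta(u)+j)})$, together with all derivatives. If $\tilde\Theta(u)+j$ is large, the contraction principle gives a unique solution $v=v_j(u)$, and it satisfies the same estimates. This proves \eqref{eq:curves}.

By uniqueness,
\[
 (m_j,L_j)(u+1)=(m_{j+w},L_{j+w})(u).
\]
Two pairs $(j,u)$ give the same solution only if they are related by iterates of this identity. For $w=0$ each curve therefore closes up. For $w\ge1$ there is one curve for each residue class of $j$ modulo $w$, and $L_j(u)\to\infty$ as $u\to\infty$. This proves (i) and (ii).

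The derivative $DF$ identifies the normal bundle of $\Gamma$ with the bundle in which $F$ takes its values. The former is orientable because $\cM$ is. The latter is the sum of the pullbacks of the unstable and stable bundles of $P$ under $\theta^-$ and $\theta^+$. If $P$ is nonorientable, this sum is orientable over $\Gamma$ exactly when $\deg\theta^-+\deg\theta^+$ is even. This proves (iii).
\end{proof}

The construction is local in $u$. So it also shows that every regular cycle, whether or not it lies on a loop, is a limit of homoclinic solutions with $L\to\infty$.

\begin{proof}[Proof of theorem~\ref{thm:converse}]
The limit set $K$ is compact and connected, and $F=0$ on $K$ by \eqref{eq:bif}. The regular zeros of $F$ form a one-dimensional manifold. Hence $K$ is a point, an arc or a regular loop. Unless it is a loop with $w\ge1$, the map $\Theta$ has a continuous real lift $\tilde\Theta$ near $K$. Then $L(t)-\tilde\Theta(m(t))$ is continuous and integer-valued for large $t$, hence constant. This contradicts $L(t)\to\infty$. The last assertion follows from theorem~\ref{thm:loop}.
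\end{proof}

\subsection{The degree --- the proof of theorem~\ref{thm:degree}}

\begin{proof}[Proof of theorem~\ref{thm:degree}]
Since $P$ is orientable, $\rho(m,L)$ is defined for all $m\in O$ and $L\ge1$. Equation \eqref{eq:bif} reads $G_L(m)=(0,0)$, where
\[
 G_L=(F-\rho(\cdot,L),\,\Theta-L):O\to\R^{n-1}\times\R/\Z .
\]
Choose $L_0$ such that $|\rho|<\min_{\partial O}|F|$ for $L\ge L_0$. Then $G_L$ is homotopic to $(F,\Theta)$ through maps whose first component has no zero on $\partial O$. By naturality of the boundary homomorphism in homology, the Brouwer degree of $G_L$ over $(0,0)$ is $\pm\ind(O)\ne0$. The continuation principle \cite{LS} now gives a connected set of solutions in $O\times[L_0,\infty)$ that meets $L=L_0$ and is unbounded.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:sweep}]
Deform $\eta^-$ linearly into $\lambda_2$, deform $\xi^+$ into its value at $\lambda_2=0$, and deform $\theta^-$ into its value at $\lambda=0$. The angle $\theta^+$ is a function on the contractible set $[-1,1]^2\times D$, so it can be deformed into a constant. By (a) and (c), no zero of $F$ appears on $\partial O$. The resulting map is a product of three maps whose degrees are $1$, $d_2$ and $-d_1$.
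\end{proof}

\section{Snaking created by symmetry breaking}
\label{sec:birth}

We now consider a smooth family $\dot x=f(x,\lambda,\eps)$ in three dimensions. We write $x=(z,\varphi)$, where $z\in\C$ and $\varphi$ is a real or an angular variable; in the latter case the phase space is regarded as a solid torus in $\R^3$. The parameter $\lambda=(\delta,\sigma)$ is close to $\lambda_*=(0,\sigma_*)$, and $\eps$ is close to $0$. For $\eps=0$ the vector field is assumed to commute with the rotations $z\mapsto e^{i\vartheta}z$, so that the axis $z=0$ is invariant. At $(\lambda,\eps)=(\lambda_*,0)$ we assume:
\begin{description}
\item[(C1)] There are equilibria $E$ and $H$ on the axis. The equilibrium $E$ is a saddle-focus whose stable manifold lies in the axis. The equilibrium $H$ is unstable along the axis and undergoes a supercritical Hopf bifurcation. Its critical eigenvalues are $\delta\pm i\omega(\lambda,\eps)$, and the radial normal form at $(\lambda_*,0)$ is $\dot r=-\ell r^3+\cdots$ with $\ell>0$.
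\item[(C2)] A segment of the axis is a heteroclinic orbit $q$ from $H$ to $E$.
\item[(C3)] All nonconstant orbits in $W^u(E)$ converge to $H$, and this connection splits with nonzero speed with respect to $\sigma$.
\end{description}

To make (C3) precise we use the reduction theorem \cite[chapter~5]{SSTC}, with the parameters as additional center variables. It provides coordinates $(\zeta,v)\in\C\times\R$ near $H$, of class $C^{10}$ in $(x,\lambda,\eps)$, in which
\begin{equation}\label{eq:reduction}
 \dot\zeta=(\delta+i\omega)\zeta+G(\zeta,\lambda,\eps),\qquad \dot v=\kappa(\zeta,v,\lambda,\eps)v,
\end{equation}
with $G=\cO(|\zeta|^2)$ and $\kappa>0$. We normalize $d\zeta=dz$ at $H$ for $(\lambda_*,0)$, and we restrict $\zeta$ to a small positively invariant disc. The center manifold $W^c=\{v=0\}$ then consists of the points whose forward orbits stay near $H$. In particular it is rotationally symmetric for $\eps=0$. For $\delta>0$ the $\zeta$-equation has a unique periodic orbit $P$, which attracts all $\zeta\neq0$. In the full system $P$ is an orientable saddle, and locally
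\begin{equation}\label{eq:manifolds}
 W^s(P)=W^c\setminus\{H\},\qquad W^u(P)=\{(\zeta,v):\zeta\in P\}.
\end{equation}

In a rotationally symmetric cross-section of the connecting surface, the traces of $W^u(E)$ and $W^c$ are graphs over $\vartheta=\arg z$. Let $\Delta(\vartheta,\lambda,\eps)$ be their difference. It is independent of $\vartheta$ for $\eps=0$, and (C3) means that $\Delta=0$ and $\partial_\sigma\Delta\ne0$ at $(\lambda_*,0)$.

Further, let $\zeta_q(\lambda,\eps)$ be the $\zeta$-coordinate of the point where the branch of $W^s(E)$ that continues $q$ meets a fixed section $v=\mathrm{const}$. Then $\zeta_q(\lambda,0)=0$, and $\zeta_q\ne0$ means that the connection $q$ is broken. For the finer statements we use one more condition.
\begin{description}
\item[(C4)] The Melnikov function $M(\vartheta)=\partial_\eps\Delta(\vartheta,\lambda_*,0)$ has exactly two critical points, and both are nondegenerate.
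\end{description}
In the following theorem, fronts and backs are understood to be close to the connections in (C3) and (C2), unless stated otherwise.

\begin{thm}\label{thm:birth}
Assume (C1)--(C3). There are a neighborhood $V$ of $\lambda_*$ and an $\eps_0>0$ such that the following holds whenever $|\eps|<\eps_0$ and $\zeta_q(\lambda,\eps)\ne0$ on $V\cap\{\delta=0\}$.
\begin{enumerate}
\item[(i)] In $V\cap\{\delta>0\}$, a back exists exactly on a curve $\mathfrak c=\{\delta=\delta_{\mathfrak c}(\sigma)\}$, where $0<\delta_{\mathfrak c}=\cO(\eps^2)$.
\item[(ii)] The EtoP cycles form a regular loop with winding number one. Hence the nearby homoclinic orbits with many turns around $P$ lie on a single snake.
\end{enumerate}
If (C4) holds as well, then:
\begin{enumerate}
\item[(iii)] In $V\cap\{\delta>0\}$, fronts exist exactly in a closed strip bounded by two curves of quadratic tangencies. The snake accumulates on the segment of $\mathfrak c$ in this strip, whose extent in $\sigma$ is
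\[
 |\eps|\,(\max M-\min M)/|\partial_\sigma\Delta|+\cO(\eps^2).
\]
Along the snake $\sigma$ has exactly two extrema per turn. They are nondegenerate and converge exponentially to the ends of the segment.
\item[(iv)] At each interior point $\lambda^0$ of the segment, $P$ has infinitely many transversal homoclinic orbits, so there is shift dynamics. For each $N\ge1$, $\lambda^0$ is a limit of parameter values with an $N$-homoclinic orbit to $E$, that is, one that passes $N$ times along $q$.
\end{enumerate}
\end{thm}

\subsection{The loop of cycles --- the proof of theorem~\ref{thm:birth} (i)--(iii)}

Write $\zeta=\varrho e^{i\beta}$ in \eqref{eq:reduction}. The change of $\varrho$ during one revolution, divided by $\varrho$, extends to $\varrho=0$ with the value $e^{2\pi\delta/|\omega|}-1$. The implicit function theorem therefore gives the usual Hopf paraboloid: a point $\zeta\neq0$ lies on $P$ if and only if
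\[
 \delta=\Psi(\zeta,\sigma,\eps)=\varrho^2\Psi_0(\varrho,\beta,\sigma,\eps).
\]
Here $\Psi_0$ is at least $C^2$, and $\Psi_0(0,\beta,\sigma_*,0)=\ell$. So $\Psi$ is $C^1$, and its derivatives of order $j\le2$ in $\zeta$ are $\cO(|\zeta|^{2-j})$ for $\zeta\ne0$. By \eqref{eq:manifolds}, a back exists if and only if $\delta>0$ and
\begin{equation}\label{eq:back}
 \delta=\Psi\big(\zeta_q(\delta,\sigma,\eps),\sigma,\eps\big).
\end{equation}
Both $\zeta_q$ and its $\lambda$-derivatives are $\cO(\eps)$. Hence the right-hand side of \eqref{eq:back} is $\cO(\eps^2)$, and so are its first derivatives and, where $\zeta_q\ne0$, its second derivatives. Thus \eqref{eq:back} has a unique solution $\delta_{\mathfrak c}(\sigma)\ge0$. It cannot vanish, because that would force $\zeta_q(0,\sigma,\eps)=0$. It follows that $\delta_{\mathfrak c}=\cO(\eps^2)$ in $C^2$, which proves (i).

For $\delta>0$, fronts are the zeros of $\Delta$, again by \eqref{eq:manifolds}. By (C3) they are given by
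\begin{equation}\label{eq:front}
 \sigma=\sigma_0(\delta)+\eps Z(\vartheta,\delta,\eps),\qquad
 \sigma_0(0)=\sigma_*,\quad Z(\vartheta,0,0)=-M(\vartheta)/\partial_\sigma\Delta .
\end{equation}
We insert $\delta=\delta_{\mathfrak c}(\sigma)$ and solve for $\sigma$. This yields exactly one cycle for each $\vartheta\in\R/2\pi\Z$, with
\begin{equation}\label{eq:sigma}
 \sigma(\vartheta)=\sigma_*-\eps M(\vartheta)/\partial_\sigma\Delta+\cO(\eps^2)\quad\text{in }C^2 .
\end{equation}

Now fix $\eps$, and choose a rectangle $\Lambda\subset\{\delta>0\}$ that contains these parameter values in its interior. Hypothesis~\ref{hyp:main} holds on $\Lambda$. The equations $\Delta=0$ and \eqref{eq:back} are defining equations for the same two hypersurfaces as the components of $F$. Their Jacobian with respect to $(\sigma,\delta)$ is
\[
 \begin{pmatrix}\partial_\sigma\Delta&\partial_\delta\Delta\\ \cO(\eps^2)&1+\cO(\eps^2)\end{pmatrix},
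\]
which is invertible. So the cycles form a regular loop $\Gamma$.

The phase $\theta^+$ of the back is a continuous function of $\sigma$ on an interval, so it has degree zero on $\Gamma$. The fronts enter the local center manifold in a closed curve that is close to a circle around $H$. The flow in $W^c\setminus\{H\}$ carries this curve into $\cN$ without changing the degree of $\arg\zeta$. Since $\arg\zeta$ has degree $\pm1$ on $P$, the phase $\theta^-$ has degree $\pm1$ on $\Gamma$. Hence $w=1$, and (ii) follows from theorem~\ref{thm:loop}.

Under (C4), and for small $V$ and $\eps_0$, the function $Z(\cdot,\delta,\eps)$ has exactly two critical points, both nondegenerate. By \eqref{eq:front} its extreme values define the two boundary curves. On them $\Delta=\partial_\vartheta\Delta=0\ne\partial_\vartheta^2\Delta$, and between them there are two transversal fronts. The remaining claims of (iii) follow from \eqref{eq:sigma} and the $C^2$-estimates in \eqref{eq:curves}. \qed

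\subsection{Shift dynamics --- the proof of theorem~\ref{thm:birth} (iv)}

At $\lambda^0$ there are a back and a transversal front. A three-dimensional saddle-focus can be linearized by a $C^1$ change of coordinates \cite{Bel}. So near $E$ we may assume that $\dot z=(a+i\omega')z$ and $\dot v=-bv$, with $a,b>0$ and $\omega'\ne0$. We may also assume that the back crosses the section $\{v=1\}$ and that the front crosses $\{|z|=1\}$.

In the first section, $W^u(P)$ contains a $C^1$ curve through $z=0$. In the second, $W^s(P)$ contains a $C^1$ curve $\arg z=\vartheta(v)$, because the front is transversal. The part $v>0$ of this curve is the image of the spiral
\[
 z(T)=\exp\big(-(a+i\omega')T+i\vartheta(e^{-bT})\big),\qquad T\gg1,
\]
in the first section. As $z'/z\to-(a+i\omega')$, the spiral crosses the curve through $z=0$ transversally and infinitely often. These crossings are transversal homoclinic orbits to $P$, and the Smale--Birkhoff theorem \cite{GH} gives shift dynamics.

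Fix one of these homoclinic orbits. By the inclination lemma, a piece of $W^u(E)$ around any transversal front accumulates in $C^1$ on $W^u(P)$. It therefore meets $W^s(P)$ transversally near the homoclinic orbit, which produces a new transversal front with one more passage along $q$. By induction there is a transversal front that passes $N-1$ times along $q$. Together with the back it forms a regular cycle, since the back splits with nonzero speed with respect to $\delta$. By the remark after the proof of theorem~\ref{thm:loop}, this cycle is a limit of homoclinic orbits, and these are $N$-homoclinic. \qed

\section{Application to the reinjection model}
\label{sec:model}

We return to \eqref{eq:model}. After a rotation of $z$ we may take $\eps>0$. For $0<\sigma<\pi/2$ we set
\[
 s=\sin\sigma,\quad c=\cos\sigma,\quad \Lambda_1=s+\delta,\quad\Lambda_2=-2c,\quad g(\varphi)=2(\cos\varphi-c).
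\]
Then $(\delta,\sigma)$ are local coordinates in the $(\Lambda_1,\Lambda_2)$-plane, and the model becomes
\begin{equation}\label{eq:model2}
 \dot z=(s+\delta+i\omega+\sin\varphi-|z|^2)z+\eps g^2,\qquad \dot\varphi=g-|z|^2 .
\end{equation}
For every $\eps$ it has the equilibria $E=(0,\sigma)$, with eigenvalues $2s+\delta\pm i\omega$ and $-2s$, and $H=(0,-\sigma)$, with eigenvalues $\delta\pm i\omega$ and $2s$. For $\eps=0$ the axis contains two orbits from $H$ to $E$. One is the local connection $q_0$ through $\varphi=0$. The other is the reinjection orbit $q_1$ through $\varphi=\pi$.

\begin{thm}\label{thm:model}
There is a $\sigma_*$ with $5/8<\sin\sigma_*<13/20$ such that the following holds for $0<\omega\le1$ and all sufficiently small $\eps>0$. Near $(\Lambda_1,\Lambda_2)=(\sin\sigma_*,-2\cos\sigma_*)$, system \eqref{eq:model} has all the properties (i)--(iv) of theorem~\ref{thm:birth}, both for $q=q_0$ and for $q=q_1$. In particular it has two snakes. On the segments on which they accumulate,
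\begin{equation}\label{eq:delta}
 \delta=(2s-c)s^5|J(\pm c)|^2\eps^2+\cO(\eps^3),\qquad
 J(\chi)=\int_\R\frac{e^{-\nu x}\,dx}{(\cosh x+\chi)^{5/2}} .
\end{equation}
Here $\nu=\frac12+\frac{i\omega}{2s}$, $s$ and $c$ are evaluated at $\sigma_*$, and the upper sign belongs to $q_0$.

For $\omega>1$, properties (i) and (ii) and formula \eqref{eq:delta} remain true, and so do (iii) and (iv) outside a discrete set of values of $\omega$.
\end{thm}

For $q_1$ these curves are the counterparts, at small $\eps$, of the curves $h_1$, $c_1$ and $t_0$ shown in \cite{KnR}. We verify (C1) and (C3) in section~\ref{sec:planar}, the splitting of the axis in section~\ref{sec:axis}, and (C4) in section~\ref{sec:melnikov}.

Put $B=2s-c$ and $D=6s-c$. From now on $5/8\le s\le13/20$, so that
\begin{equation}\label{eq:bounds}
\begin{gathered}
 0.759<c<0.781,\qquad 0.469<B<0.541,\qquad 2.969<D<3.141,\\
 2.188<D-c<2.381,\qquad 0.55<9s-\tfrac{13}2c<0.911 .
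\end{gathered}
\end{equation}

\subsection{The organizing center}
\label{sec:planar}

For $\delta=\eps=0$ the variables $R=|z|^2$ and $\varphi$ satisfy
\begin{equation}\label{eq:planar}
 \dot R=2R(s+\sin\varphi-R),\qquad\dot\varphi=g-R .
\end{equation}
The center manifold of $H$ is $\varphi=-\sigma+R/(2s)+\cO(R^2)$, and on it $\dot R=-(B/s)R^2+\cO(R^3)$. So (C1) holds with $\ell=B/(2s)>0$.

In the region $|\varphi|<\sigma$, $R>g$ we use the coordinates
\[
 y=\frac{\sin((\sigma-\varphi)/2)}{\sin((\sigma+\varphi)/2)}>0,\qquad p=\frac{2g}{R-g}>0 .
\]
With $Q=y^2+2cy+1$, elementary trigonometry gives
\begin{equation}\label{eq:trig}
 g=\frac{4s^2y}{Q},\qquad\sin\varphi=\frac{s(1-y^2)}{Q},\qquad\frac{d\varphi}{dy}=-\frac{2s}{Q}.
\end{equation}
We have $\dot\varphi=-2g/p$. Differentiating $R/g=1+2/p$ yields
\[
 \dot p=(p+2)\big[(p+2)g+2\sin\varphi-p(s+\sin\varphi)\big].
\]
Hence \eqref{eq:planar} becomes
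\begin{equation}\label{eq:p}
 \dot y=\frac{4sy}{p},\qquad
 \frac{dp}{dy}=h(y,p,\sigma):=\frac{p(p+2)}{2Q}\,K,\qquad K=Bp+4s-y-\frac{p-1}{y}.
\end{equation}

At $E$, the unstable manifold is the analytic curve $\varphi=\sigma-R/(6s)+\cO(R^2)$. It corresponds to a solution $p^u$ of \eqref{eq:p} that is analytic in $(y,\sigma)$ near $y=0$, with $p^u(0)=1$. Inserting this into \eqref{eq:p} gives
\begin{equation}\label{eq:pu}
 p^u=1+\tfrac35Dy+\cO(y^2).
\end{equation}
On the center manifold of $H$ we have $1/y=R/(4s^2)+\cO(R^2)$, $g=R+\cO(R^2)$ and $\dot\varphi=-BR^2/(2s^2)+\cO(R^3)$. It therefore corresponds to a solution $p^c$ for which $p^c/y$ is a $C^1$ function of $(1/y,\sigma)$ up to $1/y=0$. In particular,
\begin{equation}\label{eq:pc}
 p^c/y\to1/B,\qquad\partial_\sigma p^c=\cO(y)\qquad(y\to\infty).
\end{equation}

\begin{lem}\label{lem:planar}
There is a $\sigma_*$ with $5/8<\sin\sigma_*<13/20$ at which $p^u=p^c$. At $\sigma_*$ we have $p^u=1+a(y)y$ with $7/4\le a(y)\le5/2$ for all $y>0$, and $\partial_\sigma(p^u-p^c)>0$. In particular, (C3) holds.
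\end{lem}

\begin{proof}
Write $p^u=1+ay$. Then $K=(aB-1)y+D-a$, and $2Qy\,a'=\Pi(a,y)$, where
\[
 \Pi(a,y)=(1+ay)(3+ay)\big[(aB-1)y+D-a\big]-2aQ=n_0+n_1y+n_2y^2+n_3y^3
\]
and
\begin{align*}
 n_0&=3D-5a,& n_1&=3(aB-1)+4a(D-c-a),\\
 n_2&=4a(aB-1)+a^2(D-a)-2a,& n_3&=a^2(aB-1).
\end{align*}
By \eqref{eq:bounds}, the signs of $(n_0,n_1,n_3)$ are $(+,+,-)$ for $a=7/4$ and $(-,-,+)$ for $a=5/2$. By Descartes' rule, each of the two cubics has exactly one positive zero. So $\Pi(7/4,\cdot)$ changes from positive to negative, and $\Pi(5/2,\cdot)$ from negative to positive.

The function $a$ starts at $3D/5\in(7/4,5/2)$. By the sign pattern just found, it cannot return to $[7/4,5/2]$ once it has left this interval. Let $U_+$ be the set of $\sigma$ for which $a>5/2$ somewhere, and let $U_-$ be the set for which $a<7/4$ somewhere. These sets are open and disjoint. If $\sigma$ belongs to neither, then $a$ stays in $[7/4,5/2]$ for all $y$. In that case $R=g(1+2/p^u)\to0$ and the orbit converges to $H$. Thus $p^u=p^c$ and $a\to1/B$.

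For $s=5/8$ we have $a(0)<2<1/B$ and
\[
 \Pi(2,y)<-1.09+1.33y-0.61y^2<0\qquad(y\ge0).
\]
So $a<2$ throughout, $a$ cannot tend to $1/B$, and $\sigma\in U_-$. For $s=13/20$ we have $1/B<15/8<a(0)$, and the coefficients of $\Pi(15/8,\cdot)$ exceed $0.04$, $3.8$, $0.79$ and $0.04$, respectively. So $a>15/8$ throughout, and $\sigma\in U_+$. By connectedness, some intermediate $\sigma_*$ belongs to neither set.

Along the connection we have $K>-y$, and therefore
\[
 \partial_\sigma h=\frac{p(p+2)}{2Q^2}\Big[\big((2c+s)p+4c\big)Q+2syK\Big]>0,
\]
because $4cQ>2sy^2$. Both $\partial_\sigma p^u$ and $\partial_\sigma p^c$ solve the linear equation $X'=(\partial_ph)X+\partial_\sigma h$. The first is positive for small $y$ by \eqref{eq:pu}, and hence for all $y$. Further, \eqref{eq:pc} gives $K=o(y)$ and $\partial_ph\to1/(2B)>0$ as $y\to\infty$. If $\partial_\sigma p^c$ were nonnegative at some point, it would grow exponentially, contrary to \eqref{eq:pc}. So $\partial_\sigma p^c<0<\partial_\sigma p^u$.
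\end{proof}

For the rest of this section we work at $\sigma=\sigma_*$ and $\delta=0$.

\subsection{The splitting of the axis}
\label{sec:axis}

\begin{lem}\label{lem:axis}
For $q_0$ and $q_1$, respectively, $|\partial_\eps\zeta_q(\lambda_*,0)|=\sqrt2\,s^3|J(\pm c)|$. This number is nonzero for every $\omega>0$.
\end{lem}

\begin{proof}
On the axis we have $\dot\varphi=g$ and $\dot g=-2g\sin\varphi$, which imply $(1/g)^{\cdot\cdot}=4s^2/g-2c$. Hence, after a time shift,
\[
 |g|=\frac{2s^2}{\cosh 2st+\chi},
\]
with $\chi=c$ on $q_0$ and $\chi=-c$ on $q_1$. The $\eps$-derivative $z_1$ of the $z$-component of a family of solutions satisfies
\[
 \dot z_1=(s+i\omega+\sin\varphi)z_1+g^2 .
\]
The homogeneous equation has the solution $z_h=e^{(s+i\omega)t}|g|^{-1/2}$. It is unbounded as $t\to\infty$, and $|z_h|\to1/(2s)$ as $t\to-\infty$.

For the family in $W^s(E)$, the function $z_1$ tends to zero as $t\to\infty$. For the family in the strong unstable manifold $\{\zeta=0\}$ of $H$, it tends to zero as $t\to-\infty$. The difference of these two solutions is
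\[
 -z_h(t)\int_\R e^{-(s+i\omega)t'}|g|^{5/2}\,dt'=-z_h(t)\,\frac{(2s^2)^{5/2}}{2s}\,J(\chi).
\]
The derivative $\partial_\eps\zeta_q$ is obtained by applying $d\zeta$ to this difference. By \eqref{eq:reduction}, the modulus of the result is constant along the axis. We may therefore evaluate it at $t=-\infty$, where $d\zeta=dz$. This gives the stated formula.

The function $J$ is smooth for $\chi>-1$. Put $W=\cosh x+\chi$. Then
\[
 \partial_x^2W^{-5/2}=\big[\tfrac{25}{4}+6\chi\partial_\chi+(\chi^2-1)\partial_\chi^2\big]W^{-5/2},
\]
and two integrations by parts give
\[
 \big((1-\chi^2)^3J'\big)'=\big(\tfrac{25}4-\nu^2\big)(1-\chi^2)^2J .
\]
Suppose that $J(\chi_0)=0$ for some $\chi_0\in(-1,1)$. Multiplying by $\bar J$ and integrating over $(\chi_0,1)$, we find
\[
 -\int_{\chi_0}^1(1-\chi^2)^3|J'|^2\,d\chi=\big(\tfrac{25}4-\nu^2\big)\int_{\chi_0}^1(1-\chi^2)^2|J|^2\,d\chi .
\]
Since $\nu^2$ is not real, $J$ vanishes on $[\chi_0,1]$. But $J(1)=2^{5/2}\,\Gamma(\frac52+\nu)\Gamma(\frac52-\nu)/24\ne0$ by Euler's beta integral.
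\end{proof}

\subsection{The splitting of the surface}
\label{sec:melnikov}

Let $(r(t),\varphi(t))$, $r=|z|$, be the connection of lemma~\ref{lem:planar}, with $t=0$ at $y=5/2$. The corresponding orbits of \eqref{eq:model2} have $\arg z=\vartheta+\omega t$. The planar vector field in $(r,\varphi)$ has the divergence $d=s-\sin\varphi-3r^2$. So
\[
 \psi(t)=e^{-\int_0^td}\,(\dot\varphi\,dr-\dot r\,d\varphi)
\]
solves the adjoint variational equation and annihilates the tangent planes of the connecting surface.

We have $d\to0$ exponentially as $t\to-\infty$, and $d\to2s$ as $t\to\infty$. Hence $\psi$ decays exponentially at both ends. The $\eps$-derivatives of solutions in $W^u(E)$ are bounded for $t\le0$, and those of solutions in $W^c$ grow subexponentially for $t\ge0$. Thus no boundary terms appear in Melnikov's formula. The perturbation adds $\eps g^2\cos(\arg z)$ to $\dot r$. Up to a nonzero real factor, we obtain
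\begin{equation}\label{eq:M}
 M(\vartheta)=\operatorname{Re}\big(e^{i\vartheta}I(\omega)\big),\qquad
 I(\omega)=\int_\R e^{i\omega t}\,g^2e^{-\int_0^td}\,|\dot\varphi|\,dt .
\end{equation}
So (C4) holds whenever $I(\omega)\neq0$.

\begin{lem}\label{lem:melnikov}
$\operatorname{Re}I(\omega)>0$ for $0\le\omega\le1$, and the real zeros of $I$ form a discrete set.
\end{lem}

\begin{proof}
The integrand in \eqref{eq:M} decays exponentially, so $I$ is analytic near the real axis. Since $I(0)>0$, the second claim follows.

For the first claim we write $I=\int_0^\infty e^{i\omega t(y)}\mu(y)\,dy$. By \eqref{eq:trig} and \eqref{eq:p}, the density $\mu$ is a positive multiple of $y^2Q^{-3}e^{-\int_0^t d}$, and
\[
 d\cdot\frac{dt}{dy}=\frac{p(c+y)/2-3s(p+2)}{Q}.
\]
With $p=1+ay$, $7/4\le a\le5/2$ and $s\ge5/8$, this gives
\begin{equation}\label{eq:mu}
 \frac{\mu'}{\mu}=\frac2y+\frac{T}{Q},\qquad
 T=9s-\tfrac{13}2c-\tfrac{13}2y+\tfrac12ay(D-y),\qquad
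 0<\frac{dt}{dy}\le1+\frac{2}{5y}.
\end{equation}
We show that the integrals of $\cos(\omega t)\mu$ over $(0,5/2)$ and over $(5/2,\infty)$ are both positive. In each case we use Chebyshev's integral inequality: if $\mu/\mu_0$ and $k$ are monotone in the same sense on an interval, then the $\mu$-mean of $k$ is at least its $\mu_0$-mean.

{\sl The interval $y\le5/2$.} Here $y<D$, so $T>0.55-3.903y-0.875y^2$ by \eqref{eq:bounds}. Consequently
\[
 T+1.36Q>0.485y^2-1.84y+1.91>0 .
\]
Thus $\mu/\mu_0$ increases for $\mu_0=y^2e^{-1.36y}$. From \eqref{eq:mu} and the inequality $\ln x\le(x-1/x)/2$ for $x\ge1$, we get
\[
 |t|\le\tfrac52-y+\tfrac25\ln\tfrac{5}{2y}\le t_-(y):=2.5-1.08y+\frac{1}{2y}.
\]
Since $\cos x\ge1-0.73|x|$, we have $\cos\omega t\ge k:=1-0.73\,t_-$, and $k$ is increasing. The elementary integrals $I_j=\int_0^{3.4}x^je^{-x}dx$ have the values
\[
 I_1=0.8531\ldots,\qquad I_2=1.3205\ldots,\qquad I_3=2.6498\ldots
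\]
The $\mu_0$-means of $y$ and $1/y$ are $I_3/(1.36I_2)>1.475$ and $1.36I_1/I_2<0.879$. So the $\mu_0$-mean of $t_-$ is less than $1.35$, and that of $k$ is positive.

{\sl The interval $y\ge5/2$.} Here
\[
 \tfrac12ay(D-y)\le\tfrac78y(3.141-y)+\tfrac38y\max\{3.141-y,0\},
\]
and the last term is at most $0.601$. With \eqref{eq:bounds} we obtain
\[
 T+\tfrac78Q\le2.387-2.384y\le-2.37(y-1).
\]
Moreover $Q\le1.185\,y(2y-1)$, because $1.37y^2-2.747y-1>0$ on this interval. Hence
\[
 \frac{\mu'}{\mu}\le\frac2y-\frac{2(y-1)}{y(2y-1)}-\frac78=\frac1{y-1/2}-\frac78 .
\]
Thus $\mu/\mu_0$ is nonincreasing for $\mu_0=(y-\frac12)e^{-7y/8}$. By \eqref{eq:mu} we have $0\le t\le x:=\frac76(y-\frac52)$. So $\cos\omega t\ge k:=\cos(\min\{x,\pi\})$, and $k$ is nonincreasing. In the variable $x$, the density $\mu_0$ is a positive multiple of $(\frac73+x)e^{-3x/4}$, and
\begin{align*}
 \int_0^\infty\big(\tfrac73+x\big)e^{-3x/4}k\,dx
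 &=\tfrac73\cdot\tfrac{12}{25}-\tfrac{112}{625}
 -e^{-3\pi/4}\Big[\big(\tfrac73+\pi\big)\big(\tfrac43-\tfrac{12}{25}\big)+\tfrac{16}9+\tfrac{112}{625}\Big]\\
 &>0.94-0.63>0 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:model}]
Conditions (C1) and (C3) were verified in section~\ref{sec:planar}, and (C2) holds for both $q_0$ and $q_1$. By lemma~\ref{lem:axis}, $\zeta_q\ne0$ for $\lambda$ near $\lambda_*$ and small $\eps>0$. By lemma~\ref{lem:melnikov}, (C4) holds for $0<\omega\le1$, and for all other $\omega>0$ outside a discrete set. So theorem~\ref{thm:birth} applies. On the segment, \eqref{eq:back} and \eqref{eq:sigma} give $\delta=\ell|\partial_\eps\zeta_q|^2\eps^2+\cO(\eps^3)$. With $\ell=B/(2s)$ and lemma~\ref{lem:axis}, this is \eqref{eq:delta}.
\end{proof}

\section{Snaking near a Hopf--Hopf point}
\label{sec:hh}

In four dimensions snakes appear near a local bifurcation of codimension two. We consider families \eqref{eq:system} on a closed ball in $\R^4\times\R^2$, with the $C^\infty$ topology.

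Let $f_0$ have a Hopf--Hopf point. This is an equilibrium $E$ with eigenvalues $\mu_j\pm i\omega_j$, $j=1,2$, at a parameter value where $\mu_1=\mu_2=0$. We assume that there is no resonance of order at most four and that $(\mu_1,\mu_2)$ can be used as parameters. We also assume that, after scaling, the cubic normal form gives the following equations for $X_j=|z_j|^2$:
\begin{equation}\label{eq:hh}
\begin{aligned}
 \dot X_1&=2X_1(\mu_1+X_1+b_1X_2),\\
 \dot X_2&=2X_2(\mu_2-b_2X_1-X_2),
\end{aligned}
\qquad b_1,b_2>0,\quad b_1b_2>1 .
\end{equation}
This is the standard case with a heteroclinic cycle, cf.~\cite{GH,Kuz}. The assumptions persist in an open neighborhood $\mathcal U$ of $f_0$.

\begin{thm}\label{thm:hh}
For all $f$ in a residual subset of $\mathcal U$ the following holds. For each $w\ge1$, each neighborhood of the Hopf--Hopf point in $\R^4\times\R^2$ contains a regular loop of EtoP cycles with winding number $w$ on which $\lambda$ is not constant, and hence $w$ snakes.
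\end{thm}

The proof uses flat perturbations of the normal form, an idea of Broer and Vegter \cite{BV}.

\begin{proof}
Fix $w$ and the size of the neighborhood. The conclusion is an open condition, so by Baire's theorem it suffices to show that it is dense.

After a small perturbation $\omega_1/\omega_2$ is irrational. By normal form theory and Borel's lemma, there are then smooth coordinates in which $f$ commutes with independent rotations of $z_1$ and $z_2$, up to a remainder that is flat at the Hopf--Hopf point. Cutting off the remainder in a small ball is a $C^\infty$-small perturbation. We may thus assume that the symmetry is exact near the point.

Put $\mu_1=-\kappa$ and $\mu_2=\kappa\beta$, with $\kappa>0$ small. Rescaling $X_j$ by $\kappa$ and time by $2\kappa$, we obtain
\[
 \dot X_1=X_1(-1+X_1+b_1X_2+\cO(\kappa)),\qquad
 \dot X_2=X_2(\beta-b_2X_1-X_2+\cO(\kappa)).
\]
For $\kappa=0$ and $\beta$ near $\beta_0=(b_2+1)/(b_1+1)$, the points $P=(0,\beta)$ and $P'=(1,0)$ are saddles. On the segment that joins them,
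\[
 \frac{d}{dt}\Big(X_1+\frac{X_2}{\beta}\Big)=\frac{b_1+1}{\beta}\,(\beta-\beta_0)X_1X_2 .
\]
So at $\beta_0$ the segment is a connection from $P$ to $P'$, and it splits with nonzero speed. This connection persists for small $\kappa$, at some $\beta=\beta(\kappa)$. We fix $\kappa$. For $\beta$ on the appropriate side of $\beta(\kappa)$, the unstable separatrix of $P$ passes $P'$ and then follows the $X_1$-axis towards $E$. Its distance from that axis tends to zero as $\beta\to\beta(\kappa)$. We fix such a parameter value $\lambda^0$ and identify $\lambda$ with $\mu_1+i\mu_2$.

In $\R^4$, $P$ is a hyperbolic periodic orbit. Away from $E$ and $P$, the manifolds $W^u(E)$ and $W^s(P)$ coincide in the plane $z_1=0$. In the section $\{X_1=1/2\}$, the manifold $W^s(E)$ is the circle $z_2=0$, and $W^u(P)$ contains a torus $|z_2|=\eta$. Here $\eta>0$ can be made as small as we like.

By changing the vector field in a flow box, one can displace the trace of an invariant manifold in a section by any prescribed small amount. The change is $C^\infty$-small together with the displacement. We do this twice.

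First we work just downstream of $\{X_1=1/2\}$, and we move the trace of $W^s(E)$ to the curve $z_2=\eta(1+\frac12\cos\arg z_1)$. This curve crosses the torus transversally. We obtain a transversal back, which persists in some disc $|\lambda-\lambda^0|\le2\varrho$.

Second we work just upstream of the section $\{X_2=\beta_0/2\}$ near $z_1=0$. For $\lambda$ in the disc we move the trace of $W^u(E)$ to the curve
\[
 z_1=\eta'\big((\lambda-\lambda^0)^w-\varrho^we^{i\arg z_2}\big),
\]
with $\eta'>0$ arbitrarily small. The trace of $W^s(P)$ remains $z_1=0$. The fronts are now given by
\[
 \lambda=\lambda^0+\varrho e^{iu},\qquad \arg z_2=wu,\qquad u\in\R/2\pi\Z .
\]
The equation for the fronts has an invertible $\lambda$-derivative, and the back is transversal. So the cycles form a regular loop. On this loop $\theta^-$ has degree $\pm w$, while $\theta^+$ has degree zero because it extends to the disc.
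\end{proof}

\section{Conclusions and outlook}

Near regular EtoP cycles, in any dimension, snaking is equivalent to the presence of a loop of cycles with nonzero winding number. Without regularity, an unbounded branch is still forced by a degree that is computed away from the cycles. Such loops are created when a rotational symmetry is broken near a Hopf point. For small $\eps$ this proves the snaking scenario in the model \eqref{eq:model}, together with shift dynamics and $N$-homoclinic orbits.

Some questions remain. To reach $\eps=0.01(1+i\pi)$ one would need explicit bounds. Corollary~\ref{cor:sweep} seems well suited to a computer-assisted proof, since it does not require following the fronts through their tangencies. Theorem~\ref{thm:hh} concerns Baire generic smooth families and makes no claim about a given analytic one. Finally, we have shown that $N$-homoclinic orbits exist but have not continued them globally. By theorem~\ref{thm:loop}, this leads to the problem of finding the winding numbers of loops of multi-round cycles.

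\end{document}
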